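# One Dyson move proves the Schröter–Russell–Ramanujan partition identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of the master theorem of Sandon and Zanello and of the colored partition identities they derive from it. For the two difficult identities, of degrees 5 and 11, the bijection is a linear change of variables followed by one move on one Young diagram. No involution principle is needed. The same move gives a bijection in degree 23, the case they left open.

## 1. Results

Let $\mathcal P$ be the set of all partitions. Fix positive integers $C_1,\dots,C_t$, and let $A=(A_1,\dots,A_t)$ be integers with $0\le A_i\le C_i/2$. Let $S_A$ consist of the positive terms of the $2t$ progressions
$$A_i,\ A_i+C_i,\ A_i+2C_i,\dots\qquad\text{and}\qquad C_i-A_i,\ 2C_i-A_i,\dots$$
As in [10], each progression has its own color, even when two progressions coincide.

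Let $D_A(N)$ count the partitions of $N$ into distinct elements of $S_A$, where the number of parts must be odd if no $A_i$ is zero. Put $z_A=\max(1,\#\{i:A_i=0\})$. Let $R_A(N)$ count the tuples $(\nu,d)\in\mathcal P^t\times\mathbb Z^t$ with $\sum d_i$ odd and
$$W_A(\nu,d):=\sum_{i=1}^t\left(C_i|\nu_i|+C_i\binom{d_i}2+A_id_i\right)=N.$$

**Theorem A (the master theorem).** *For every integer $N$ we have $R_A(N)=2^{z_A-1}D_A(N)$. Hence, for any two such vectors $A,B$ and any integers $N,m$,*
$$R_A(N)=R_B(N-m)\iff D_A(N)=2^{z_B-z_A}D_B(N-m).$$

Applying the equivalence to all $N\ge N_0$ gives Theorem 2.3 of [10]. That theorem was designed to prove the following identities bijectively.

**Theorem B.** *Let $(p,a,m)$ be one of*
$$(3,2,1),\quad(7,1,1),\quad(5,4,3),\quad(11,2,3),\quad(23,1,3).$$
*Give each positive integer $a$ colors, and each multiple of $p$ a further $a$ colors. Let $O_p(N)$ and $E_p(N)$ count the partitions of $N$ into distinct colored odd parts and distinct colored even parts, respectively. Then for every odd $N\ge m$,*
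$$O_p(N)=2^{a-1}E_p(N-m),$$
*and this equality is realized by an explicit $2^{a-1}$-to-one map.*

The statements in [10] also allow even $N$, where they read $0=0$.

### Previous work

Theorem B is the partition form of modular equations of Schröter, Russell and Ramanujan. Farkas and Kra [5] began this line of work, and Berndt [1] proved all five identities analytically. Warnaar [14] generalized the cases $p=3,7$, and Kim [7] proved those two cases bijectively.

Sandon and Zanello [10] proved Theorem A using Warnaar's bijection. They then gave bijections for $p=5,11$ in four stages:

1. Adjoin auxiliary sets indexed by pentagonal numbers.
2. Cancel some lattice points by reflections.
3. Classify the remaining points and match them with the auxiliary sets.
4. Remove the auxiliary sets, using Euler's pentagonal theorem and the involution principle [6].

They left the bijective problem for $p=23$ open [10, Conjecture 3.14].

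Later, Kim [8] used elliptic functions to prove a multivariable theta identity containing the cases $p=5,11,23$. Tang [12] recently derived that identity from Warnaar's identity, Jacobi's triple product and Weierstrass's theta identity. These two proofs give more general identities, but they are not bijective.

### What is new

* **Degrees 5 and 11.** One move replaces all four stages above. The observation is that the linear forms used in [10] can be paired one by one with the partitions $\nu_i$. Twelve times the weight then becomes a combination of the quantities $n_i^2+24|\nu_i|$, which Dyson's map preserves.
* **Degree 23.** A new encoding, with two partitions in place of the twelve in [10], lets the same move settle this case. I know of no earlier bijective proof.
* **Theorem A.** Indexing the parts as $|Cj+A|$, $j\in\mathbb Z$, treats both progressions and the zero part at once. This removes the appeal to Warnaar's lemma and the separate symmetry argument for $A_i=0$. Here the gain is only one of economy, since the underlying encoding is classical.

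The encoding in Lemma 1 is the "Dirac sea" of Borcherds's proof of the triple product identity (see [3, Chapter 13], and compare Wright [15]). The move in Lemma 2 is Dyson's map [4]. For $n\equiv1\pmod 6$ it is the Bressoud–Zeilberger involution [2]; see also [9]. We use it for all odd $n$, which is what makes the reflections of stage 2 unnecessary. Both lemmas are proved below, and no outside result is used.

## 2. Proof of Theorem A

**Lemma 1.** *There is a bijection $X\mapsto(\nu,d)$ from the finite subsets of $\mathbb Z$ to $\mathcal P\times\mathbb Z$ such that, whenever $0\le A<C$,*
$$|X|\equiv d\pmod 2,\qquad \sum_{j\in X}|Cj+A|=C|\nu|+C\binom d2+Ad.\tag{1}$$

*Proof.* List the symmetric difference $Y=X\,\triangle\,\mathbb Z_{<0}$ as $y_1>y_2>\cdots$. The sequence $y_k+k$ is weakly decreasing and eventually constant. So $y_k=d-k+\nu^{(k)}$ for a unique integer $d$ and a unique partition $\nu=(\nu^{(1)},\nu^{(2)},\dots)$. Every pair $(\nu,d)$ arises exactly once.

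Inserting an element $j$ into $Y$ changes the parity of $|X|$ and adds $Cj+A$ to the sum in (1), whatever the sign of $j$. Now (1) holds for $Y=\mathbb Z_{<0}$, so by induction in both directions it holds for every $Y=\mathbb Z_{<d}$. Starting there, raise the $k$th element by $\nu^{(k)}$, for $k=1,2,\dots$ in turn. Each step keeps the parity and adds $C\nu^{(k)}$. ∎

*Proof of Theorem A.* The numbers $|C_ij+A_i|$, for $1\le i\le t$ and $j\in\mathbb Z$, list $S_A$ together with one zero for each $A_i=0$. By Lemma 1, $R_A(N)$ counts the selections from this list that have odd size and sum $N$.

If the list has no zeros, this number is $D_A(N)$. Otherwise it has $z_A$ zeros, and each selection of positive terms extends to a selection of odd size in exactly $2^{z_A-1}$ ways. ∎

## 3. The move

A *pair* is $(\nu,n)$ with $\nu\in\mathcal P$ and $n$ an odd integer. Its *norm* is $n^2+24|\nu|$. A pair is *trivial* if its norm is $1$, that is, if it is $(\emptyset,\pm1)$. Its *flip* is $(\nu^{\mathsf T},-n)$, where $\nu^{\mathsf T}$ is the conjugate partition.

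Let the Young diagram of $\nu$ have $c$ columns and $\ell$ rows. For a nontrivial pair, define $\delta(\nu,n)$ as follows, allowing rows and columns of length zero.

* **Down.** If $2(c-\ell)<n$, delete the first column, add a top row of length $\ell+\frac{n-3}2$, and replace $n$ by $n-6$.
* **Up.** If $2(c-\ell)>n$, delete the top row, add a first column of length $c-\frac{n+3}2$, and replace $n$ by $n+6$.

**Lemma 2.** *The map $\delta$ is a norm-preserving involution on the nontrivial pairs, and it commutes with the flip.*

*Proof.* The flip interchanges the two rules, so it suffices to examine Down. Put $r=\ell+\frac{n-3}2$. Since $n$ is odd, the condition for Down says that $r\ge c-1$. Also $r\ge0$, because $r=-1$ would force $(\nu,n)=(\emptyset,1)$. So the result is a Young diagram, with $r$ columns and some number $\ell'\le\ell+1$ of rows.

The size $|\nu|$ changes by $\frac{n-3}2$, and $(n-6)^2+12(n-3)=n^2$. Thus the norm is preserved, and in particular the new pair is nontrivial.

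Finally, $2(r-\ell')\ge n-5>n-6$, so Up applies to the new pair. It deletes the added row and restores a column of length $r-\frac{n-3}2=\ell$. ∎

Now fix positive integers $M_1,\dots,M_t$ and an integer $K>\sum M_i$. Consider the lists of $t$ pairs satisfying
$$\sum_{i=1}^t M_i\left(n_i^2+24|\nu_i|\right)=K.\tag{2}$$
Every such list contains a nontrivial pair. **Let $\Phi$ apply $\delta$ to the first nontrivial pair.** By Lemma 2, $\Phi$ is an involution on these lists. It changes exactly one $n_i$, by $\pm6$, and it commutes with flipping all the pairs.

## 4. Proof of Theorem B for $p=3,5,7,11$

Take $M_i=A_i+B_i$ and $C_i=2M_i$, with the following data.

| $p$ | $M$ | $A$ | $B$ |
|---|---|---|---|
| 3 | $(3,3,3,3)$ | $(1,1,3,3)$ | $(2,2,0,0)$ |
| 7 | $(7,7,7,7)$ | $(1,3,5,7)$ | $(6,4,2,0)$ |
| 5 | $(1,1,5,5)$ | $(1,1,5,5)$ | $(0,0,0,0)$ |
| 11 | $(1,11)$ | $(1,11)$ | $(0,0)$ |

In each case $z_A=1$, $z_B=a$ and $\frac14\sum(A_i-B_i)=m$. For odd $N$, Section 2 gives, bijectively,
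$$R_A(N)=O_p(N),\qquad R_B(N-m)=2^{a-1}E_p(N-m).$$

Following [10], we place both sides in one set. Let
$$L=\left\{d\in\mathbb Z^t\cup(\mathbb Z+\tfrac12)^t:\ \textstyle\sum d_i\text{ is odd}\right\}.$$
A *state* is an element $(\nu,d)$ of $\mathcal P^t\times L$. It is *integral* or *half-integral* according to the type of $d$, and its weight is
$$W_A(\nu,d)=\sum_i\left(2M_i|\nu_i|+M_id_i^2-B_id_i\right).$$

There are $R_A(N)$ integral states of weight $N$. For a half-integral state put $d_i=\frac12-e_i$, except that for $p=11$ we put $d_1=e_1-\frac12$. Then $\sum d_i\equiv\sum e_i\pmod2$ and $W_A(\nu,d)=W_B(\nu,e)+m$. So there are $R_B(N-m)$ half-integral states of weight $N$.

It remains to find an involution on the states of weight $N$ that exchanges the two types. We use one evident fact:

$(*)$ *If $v$ has odd entries whose sum is divisible by $4$, then adding an odd multiple of $v/2$ preserves $L$ and exchanges the two types.*

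### Degrees 3 and 7

This is Kim's argument [7], written as a reflection. Let $v=(1,-1,-1,1)$. For $d\in L$, the number $v\cdot d=\sum d_i-2(d_2+d_3)$ is odd. By $(*)$, the reflection
$$d\mapsto d-(v\cdot d)\,v/2$$
exchanges the types. It preserves the weight because the $M_i$ are equal and $B\cdot v=0$. ∎

### Degrees 5 and 11

Define linear forms $n_i(d)$ and vectors $v_i$ by the table below. Up to order and sign, they are the ones used in [10].

| $p$ | $i$ | $n_i(d)$ | $v_i$ |
|---|---|---|---|
| 11 | 1 | $d_1-11d_2$ | $(1,-1)$ |
| 11 | 2 | $d_1+d_2$ | $(11,1)$ |
| 5 | 1 | $(d_1+d_2)-5(d_3+d_4)$ | $(1,1,-1,-1)$ |
| 5 | 2 | $(d_1-d_2)-5(d_3-d_4)$ | $(1,-1,-1,1)$ |
| 5 | 3 | $(d_1+d_2)+(d_3+d_4)$ | $(5,5,1,1)$ |
| 5 | 4 | $(d_1-d_2)+(d_3-d_4)$ | $(5,-5,1,-1)$ |

We have $n_i(v_i)=12$, and $n_i(v_j)=0$ for $i\ne j$. So the $n_i$ are coordinates, and changing $n_i$ alone by $\pm6$ adds $\pm v_i/2$ to $d$. By $(*)$, such a change preserves $L$ and exchanges the types.

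Every $n_i$ is odd on $L$. For integral $d$ this holds because all the coefficients are odd. Any other $d\in L$ becomes integral when $n_1$ is changed by $6$.

The identity $(x-py)^2+p(x+y)^2=(p+1)(x^2+py^2)$, used once for $p=11$ and twice for $p=5$, gives $\sum M_in_i^2=12\sum M_id_i^2$. Hence a state has weight $N$ exactly when
$$\sum_i M_i\left(n_i^2+24|\nu_i|\right)=12N.$$
Since $\sum M_i=12$, this is an instance of (2) for every $N>1$. Therefore $\Phi$ is the required involution. ∎

**Example.** For $p=5$, the state $(\emptyset,\emptyset,\emptyset,(1);\,1,0,0,0)$ of weight $11$ is used in [10] to show that the partitions cannot all stay fixed. Here $n=(1,1,1,1)$, and $\Phi$ changes the fourth pair from $((1),1)$ to $(\emptyset,-5)$. So $d$ becomes $d-v_4/2=(-\frac32,\frac52,-\frac12,\frac12)$, which gives $e=(2,-2,1,0)$. The weight is $2\binom22+2\binom{-2}2+3=11$, as required.

**Remark.** Take $t=12$, $M_i=A_i=1$ and $B_i=0$. Let the $v_i$ be the rows of a Hadamard matrix whose first row is all ones, and put $n_i=v_i\cdot d$. The same proof then gives the 24-color identity $D_A(N)=2048\,D_B(N-3)$, $N\ge3$, of [11, Theorem 3.2].

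## 5. Proof of Theorem B for $p=23$

We first encode odd parts and even parts by the same objects.

**Lemma 3.** *Each of the following families is in explicit bijection with $\{(\nu,x)\in\mathcal P\times\mathbb Z:\ x\equiv1\pmod 4\}$:*

1. *partitions into distinct odd parts, the size being $\frac{x^2-1}8+4|\nu|$;*
2. *partitions into distinct even parts, the size being $\frac{x^2-1}4+4|\nu|$.*

*Proof.* For the first family, apply Lemma 1 with $C=4$ and $A=1$, and put $x=1-4d$.

For the second, halve the parts congruent to $2$ modulo $4$, and encode the result as $(\mu,x)$ by the first bijection. These parts have total size $\frac{x^2-1}4+8|\mu|$. Divide the other parts by $4$ to get a partition $\sigma$ with distinct parts. Let $\nu$ be the multiset union $\sigma\cup\mu\cup\mu$. Every partition has this form in exactly one way, as one sees by dividing each multiplicity by $2$ with remainder. ∎

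Fix an odd $N\ge3$. A colored partition consists of one uncolored partition and $23$ times another. Encode these two by Lemma 3 as $(\nu_1,x)$ and $(\nu_2,y)$. Then
$$N+3=\frac{x^2+23y^2}{k}+4|\nu_1|+92|\nu_2|,\tag{3}$$
where $k=8$ for the partitions counted by $O_{23}(N)$, and $k=4$ for those counted by $E_{23}(N-3)$.

We change variables using the identities
$$Q(u,w):=4u^2+2uw+6w^2=\frac{(5w-3u)^2+23(u+w)^2}{8}=\frac{(4u+w)^2+23w^2}{4}=\frac{(u+6w)^2+23u^2}{6}.\tag{4}$$
(The link between forms of discriminant $-23$ and pentagonal numbers is classical; see van der Blij [13].) Let $\Omega$ be the set of all $(\nu_1,\nu_2;u,w)\in\mathcal P^2\times\mathbb Z^2$ with
$$N+3=Q(u,w)+4|\nu_1|+92|\nu_2|.$$

**Odd parts.** For $x\equiv1\pmod4$, the number $\frac{x^2-1}8$ is odd exactly when $x\equiv5\pmod8$. Since $N$ is odd, (3) therefore forces $x-y\equiv4\pmod 8$, that is, $8\mid x+3y$. Put $w=(x+3y)/8$ and $u=y-w$, so that
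$$(x,y)=(5w-3u,\ u+w).$$
Conversely, if $u+w\equiv1\pmod4$, this formula gives $x\equiv y\equiv1\pmod4$. So $O_{23}(N)$ counts the elements of $\Omega$ with $u+w\equiv1\pmod4$.

**Even parts.** Put $(x,y)=(4u+w,\ w)$. Then $E_{23}(N-3)$ counts the elements of $\Omega$ with $w\equiv1\pmod4$.

Let $\Omega_O\subset\Omega$ be the subset where $u+w$ is odd, and $\Omega_E\subset\Omega$ the subset where $w$ is odd. The flip
$$(\nu_1,\nu_2;u,w)\mapsto(\nu_1^{\mathsf T},\nu_2^{\mathsf T};-u,-w)$$
acts on both subsets. The two congruences modulo $4$ select exactly one element from each orbit in $\Omega_O$ and $\Omega_E$, respectively. So it suffices to give a bijection $\Omega_O\to\Omega_E$ that commutes with the flip.

* **If $u$ is even,** the conditions defining $\Omega_O$ and $\Omega_E$ coincide. Use the identity map.
* **If $u$ is odd,** use the coordinates $(n_1,n_2)=(u+6w,\,u)$, which range over the odd integers with $n_1\equiv n_2\pmod 6$. By (4), the equation defining $\Omega$ becomes
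$$\left(n_1^2+24|\nu_1|\right)+23\left(n_2^2+24|\nu_2|\right)=6(N+3).$$
This is an instance of (2), since $6(N+3)>24$. The involution $\Phi$ keeps $u$ odd and changes $w=(n_1-n_2)/6$ by $\pm1$. It therefore exchanges the elements of $\Omega_O$, where $w$ is even, with those of $\Omega_E$, where $w$ is odd. It also commutes with the flip.

This completes the proof of Theorem B. ∎

Now take $C_i=46$, $A=(1,3,\dots,23)$ and $B=(0,2,\dots,22)$, so that $z_A=z_B=1$. Composing the map above with those of Section 2 gives the bijection asked for in [10, Conjecture 3.14].

**Example.** For $N=9$, the partitions $9$ and $5+3+1$ both have $(u,w)=(1,0)$ and $\nu_2=\emptyset$. Their first pairs $(\nu_1,n_1)$ are $((2),1)$ and $((1,1),1)$, which $\delta$ sends to $(\emptyset,7)$ and $((1),-5)$. After flipping the second result and decoding, we get $9\mapsto6$ and $5+3+1\mapsto4+2$.
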